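\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\E}{\mathbb{E}}

\title{Exact Thresholds in Economic Censorship Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimistic rollup is safe only if an honest defender can get $N$ moves on chain within $T$ blocks, even when an attacker pays proposers to leave them out. Berger, Felten, Mamageishvili and Sudakov modeled this as a bidding game in which, in some blocks, the attacker must outbid the defender by a factor $k$. They described the attacker's winning threshold by a recurrence, and suspected that it has no closed form.

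We give a closed form, and we allow every block its own factor. The attacker wins if and only if the ratio of her budget to the defender's is at least $e_N(k_1,\dots,k_T)/e_{N-1}(k_1,\dots,k_T)$, where $e_j$ is the $j$-th elementary symmetric polynomial.

We then let the factors be revealed one block at a time. With two types of blocks the winner does not change, which solves the randomized version of the game exactly. With more types it can change. We determine the defender's optimal guarantee for arbitrary factors, and show that her loss is at most logarithmic for i.i.d.\ factors. Finally, we close the gap between the known bounds for multiple proposers who share the defender's tip.
\end{abstract}

\section{Introduction}

An optimistic rollup settles disputes about its state through a fraud proof, an interactive protocol whose moves are Ethereum transactions. The honest party prevails provided that all her moves are included before the challenge period expires. An attacker who can delay those moves for long enough can therefore confirm a false state.

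One way to cause delay is to pay for it. Berger, Felten, Mamageishvili and Sudakov~\cite{BFMS} studied this attack as a game between a defender, Daria, with budget $D$, and an attacker, Alice, with budget $A$. There are $T$ rounds, one per block, and Daria has to win $N$ of them. In a regular round Alice censors by matching Daria's tip. In a \emph{special} round she has to fill the block, which costs $k$ times the tip.

The main theorem of~\cite{BFMS} assumes that the special rounds are known in advance. It states that Alice wins if and only if $A\ge \A(T,N,s)\cdot D$, where $s$ is the number of special rounds and $\A$ is given by a nonlinear recurrence. The proof that the order of the rounds is irrelevant relies on computer algebra. The authors found no closed form for $\A$ and suspected that there is none. For special rounds that arrive at random they obtained only an approximation.

\subsection{Our Contributions}

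We give each round $i$ its own factor $k_i>0$. This is natural, since the cost of filling a block varies with the gas limit and the size of the move. We ask:
\begin{quote}
Exactly which budgets suffice, and how much does the answer depend on knowing the factors in advance?
\end{quote}
Several of our answers are expressed through the quantity
\[
\mu=\sum_{i=1}^T\frac{k_iD}{k_iD+A}.
\]

\paragraph{$\G^1_{\kk}$ Game.}
When the factors $\kk=(k_1,\dots,k_T)$ are known, Alice wins if and only if
\[
\frac AD\ \ge\ \frac{e_N(\kk)}{e_{N-1}(\kk)}
\]
(Theorem~\ref{thm:main}). The proof rests on a conservation law that holds for every bid, and it gives optimal strategies for both players. It follows that Daria wins if $\mu\ge N$ and loses if $\mu\le N-1$. In the setting of~\cite{BFMS}, two quadratic equations locate the threshold up to a relative error of $(k-1)/(T+1)$, for all $N$ and $s$ (Theorem~\ref{thm:bounds}). The earlier bounds require $s\ge N-1$, and were shown to be tight when $kN\ll T+(k-1)s$.

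\paragraph{$\G^1_{\kk}$ Game without Foresight.}
Next, we reveal each factor only when its round starts.
\begin{itemize}
\item With regular and special rounds only, the winner is the same as with foresight, on every sequence. The value of the randomized game of~\cite{BFMS} is therefore exactly a binomial tail (Theorem~\ref{thm:two}). This equivalence fails for three types of rounds (Proposition~\ref{prop:three}).
\item For arbitrary factors, a single strategy of Daria wins whenever $\mu>N-1+\sqrt N$. For large $T$, this bound cannot be lowered by any positive amount (Theorem~\ref{thm:online}).
\item For i.i.d.\ factors of any known distribution, each player can keep the number of Daria's wins within $O(\log T)$ of $\mu$, on her own side, with high probability (Theorem~\ref{thm:iid}).
\end{itemize}

\paragraph{$\G^m$ Game.}
Suppose that each round has $m$ builders, and that those who include Daria's move share her tip. Let $\Delta=T-N+1-AN/(mD)$. It is shown in~\cite{BFMS} that Alice wins if $\Delta\le0$, and that Daria wins with probability $1-2^{-\Theta(N)}$ if $\Delta>3N$. We show that Daria wins with probability at least $1-e^{-\Delta}$ for every $\Delta>0$. For $\Delta\le(T-N+1)/8$ the exponent is optimal up to a constant factor (Theorem~\ref{thm:m}).

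Section~\ref{sec:eval} applies these results to the parameters used in~\cite{BFMS}, and Section~\ref{sec:conclusion} lists what remains open.

\subsection{Related Literature}

The closest work is~\cite{BFMS}, from which we take the models, the equilibrium analysis of the builders, and the idea of a bid that leaves Alice indifferent. We know of no later improvement of its thresholds.

With all factors equal to $1$, the game is a poorman bidding game in the sense of Lazarus et al.~\cite{LLPSU}, where such equalizing bids already appear. It is the race game, whose discrete version is solved in~\cite{AMSTZ}. Bidding games with random transitions are studied in~\cite{AKMNS}, and one-shot Blotto games with a separate handicap on each battlefield in~\cite{VL}.

The probabilistic fact behind Theorem~\ref{thm:bounds} is Darroch's rule for the mode of a sum of independent Bernoulli variables~\cite{Darroch}, with a refinement of the kind given by Samuels~\cite{Samuels}. We claim no novelty for that fact, but include a short proof. The cost of censoring a single block with several proposers is analyzed in~\cite{FPR,SMT,SKWE}.

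\section{Preliminaries}

Fix integers $1\le N\le T$, budgets $A,D>0$ and factors $\kk\in(0,\infty)^T$. Round $i$ of the game $\G^1_{\kk}$ is played as follows.
\begin{enumerate}
\item Daria bids $b\ge 0$, at most her current budget $d$.
\item Alice sees $b$ and bids $b'\ge0$, at most her current budget $a$.
\item Alice wins the round if $b'\ge k_ib$, and Daria wins it otherwise. The winner pays her own bid.
\end{enumerate}
For convenience all $T$ rounds are played. We write $L$ for the number of rounds that Daria wins, and she wins the game if $L\ge N$. The game $\G^1_k$ of~\cite{BFMS} is the case $k_i\in\{1,k\}$, with $k>1$.

Alice \emph{matches} if she bids $k_ib$, and \emph{concedes} if she bids $0$. When $b=0$ she wins the round in either case. If her strategy tells her to concede such a round, she continues as though she had lost it, which only overcounts Daria's wins.

For a list $\kappa$ of $t$ positive numbers, $e_j(\kappa)$ is the coefficient of $z^j$ in $\prod_i(1+\kappa_iz)$. Thus $e_0=1$, and $e_j=0$ for $j<0$ and for $j>t$. Newton's inequalities imply
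\begin{equation}\label{eq:newton}
e_j(\kappa)^2>e_{j-1}(\kappa)\,e_{j+1}(\kappa)\qquad(0\le j\le t).
\end{equation}
For $x>0$ we put
\[
p_i(x)=\frac{k_i}{k_i+x},\qquad \mu(x)=\sum_{i=1}^Tp_i(x).
\]
When the argument is omitted, it is $x=A/D$ unless stated otherwise. Note that $k_i=xp_i/(1-p_i)$.

\section{$\G^1_{\kk}$ Game}

In this section both players know $\kk$ from the start.

\subsection{Analysis}

A state consists of the list $\kappa$ of the $t$ remaining factors, the number $n$ of wins that Daria still needs, and the budgets $d$ and $a$. The game is undecided while $1\le n\le t$, and for such states we define
\[
\A(\kappa,n)=\frac{e_n(\kappa)}{e_{n-1}(\kappa)}.
\]

\begin{theorem}\label{thm:main}
Alice has a winning strategy in $\G^1_{\kk}$ if $A\ge\A(\kk,N)\cdot D$. Otherwise Daria wins by bidding, in every undecided state,
\[
b^*=d\cdot\frac{E_{n-1}^2-E_nE_{n-2}}{E_{n-1}\,e_{n-1}(\kappa)},
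\]
where $E_j$ denotes $e_j$ of the factors that remain after the current round.
\end{theorem}

\begin{proof}
Define the potential of a state by
\[
\Phi=d\,e_n(\kappa)-a\,e_{n-1}(\kappa).
\]
Initially, $\Phi\le0$ if and only if $A\ge\A(\kk,N)D$. Consider an undecided state with current factor $k$, and note that $E_{n-1}>0$. If Daria bids $b$, then the potentials after Alice matches and after she concedes are, respectively,
\[
\Phi_A=dE_n-(a-kb)E_{n-1},\qquad \Phi_D=(d-b)E_{n-1}-aE_{n-2}.
\]
We have $e_j(\kappa)=E_j+kE_{j-1}$, and the terms involving $b$ cancel in $\Phi_A+k\Phi_D$. Hence, for every $b$,
\begin{equation}\label{eq:conserve}
\Phi=\Phi_A+k\,\Phi_D.
\end{equation}

Suppose first that $\Phi\le0$. If $\Phi_A\le0$, then $(a-kb)E_{n-1}\ge dE_n\ge0$, so Alice can afford to match, and she does. Otherwise $\Phi_D<0$ by~\eqref{eq:conserve}, and she concedes. In that case $n\ge2$, because $n=1$ would give $\Phi_D=d-b\ge0$. So Alice maintains $\Phi\le0$ and $n\ge1$ until the game is decided, and she wins it.

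Now suppose that $\Phi>0$. We have $b^*>0$ by~\eqref{eq:newton}, and $b^*\le d$ because $E_{n-1}\le e_{n-1}(\kappa)$. Expanding $e_n(\kappa)$ and $e_{n-1}(\kappa)$ shows that
\[
kb^*=d\left(\frac{e_n(\kappa)}{e_{n-1}(\kappa)}-\frac{E_n}{E_{n-1}}\right).
\]
Substituting this in $\Phi_A$, and then using~\eqref{eq:conserve}, gives
\[
\Phi_A=\frac{E_{n-1}}{e_{n-1}(\kappa)}\,\Phi,\qquad
\Phi_D=\frac{E_{n-2}}{e_{n-1}(\kappa)}\,\Phi.
\]
If Daria wins the round, then either $n=1$ and she has won the game, or the new potential is $\Phi_D>0$. If Alice wins the round, she pays at least $kb^*$, so the new potential is at least $\Phi_A>0$. This cannot happen when $n=t$, since then $E_n=0$ and $\Phi_A>0$ says that $a<kb^*$. So Daria maintains $\Phi>0$ and $n\le t$ until the game is decided, and she wins it.
\end{proof}

\begin{observation}\label{obs:order}
Both strategies use only the current factor and the \emph{multiset} of the later ones. They remain winning if the multiset is known but its order is chosen by the opponent during play. Also, Daria's bid never depends on Alice's budget.
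\end{observation}

\begin{corollary}\label{cor:closed}
For $t$ rounds of which $s$ are special, the threshold of~\cite{BFMS} is
\[
\A(t,n,s)=\frac{\sum_j\binom sj\binom{t-s}{n-j}k^j}{\sum_j\binom sj\binom{t-s}{n-1-j}k^j}.
\]
It can be computed in $O(n)$ arithmetic operations, from $\A(t,1,s)=t+(k-1)s$ and
\[
(n+1)\,\A(t,n+1,s)=t+(k-1)s-(k+1)n+\frac{k(t-n+1)}{\A(t,n,s)}\qquad(1\le n<t).
\]
\end{corollary}

\begin{proof}
Here $e_n$ is the coefficient of $z^n$ in $P(z)=(1+kz)^s(1+z)^{t-s}$, which gives the formula. For the recurrence, compare the coefficients of $z^n$ in
\[
(1+z)(1+kz)P'(z)=\bigl(t+(k-1)s+ktz\bigr)P(z)
\]
and divide by $e_n$.
\end{proof}

\subsection{Bounds on the Threshold}

Let $p_{\min}(x)$ and $p_{\max}(x)$ be the smallest and the largest of the $p_i(x)$. The functions $\mu+p_{\min}$ and $\mu+p_{\max}$ decrease strictly from $T+1$ to $0$. So we can define $x_-\le x_+$ by
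\[
\mu(x_-)+p_{\min}(x_-)=N,\qquad \mu(x_+)+p_{\max}(x_+)=N.
\]
In the setting of~\cite{BFMS} with $0<s<T$, these are the equations
\begin{equation}\label{eq:quad}
\frac{sk}{k+x_-}+\frac{T-s+1}{1+x_-}=N,\qquad
\frac{(s+1)k}{k+x_+}+\frac{T-s}{1+x_+}=N.
\end{equation}

\begin{theorem}\label{thm:bounds}
For all $\kk$ and $N$,
\[
x_-\le\A(\kk,N)\le x_+\qquad\text{and}\qquad 1-\frac{x_-}{x_+}\le\frac{k_{\max}/k_{\min}-1}{T+1}.
\]
In particular, Daria wins if $\mu(A/D)\ge N$, and Alice wins if $\mu(A/D)\le N-1$.
\end{theorem}

\begin{proof}
Evaluate the $p_i$ and $\mu$ at $x=\A(\kk,N)$. Let $S$ be a sum of independent Bernoulli variables with means $p_i$, and let $S_i$ be the same sum without its $i$-th term. Since $\Pr[S=j]=e_j(\kk)\,x^{-j}\prod_i(1-p_i)$, the probabilities $\Pr[S=N]$ and $\Pr[S=N-1]$ have a common value $f>0$. Put $f_i=\Pr[S_i=N-1]$. Then
\[
f=p_i\Pr[S_i=N-2]+(1-p_i)f_i=p_if_i+(1-p_i)\Pr[S_i=N].
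\]
If $f_i<f$, then both $\Pr[S_i=N-2]$ and $\Pr[S_i=N]$ exceed $f_i$, contrary to~\eqref{eq:newton}. Hence $\delta_i:=f_i/f-1\ge0$.

Counting successes on the event $S=N$, and failures on the event $S=N-1$, gives
\[
\sum_ip_if_i=Nf,\qquad\sum_i(1-p_i)f_i=(T-N+1)f.
\]
Therefore $\sum_i\delta_i=1$ and $\sum_i\delta_ip_i=N-\mu$. It follows that $p_{\min}\le N-\mu\le p_{\max}$, which is the claim $x_-\le x\le x_+$. It also follows that $N-1<\mu(x)<N$, which gives the last assertion because $\mu$ is decreasing.

For the width, write $\underline p=p_{\min}(x_+)$ and $\overline p=p_{\max}(x_+)$. For each $i$,
\[
p_i(x_-)-p_i(x_+)=\Bigl(1-\frac{x_-}{x_+}\Bigr)p_i(x_-)\bigl(1-p_i(x_+)\bigr)\ge\Bigl(1-\frac{x_-}{x_+}\Bigr)\underline p\,(1-\overline p).
\]
Add this over the $T+1$ terms of $\mu+p_{\min}$. By the definition of $x_\pm$, the left-hand sides add up to $\overline p-\underline p$, which equals $(k_{\max}/k_{\min}-1)\,\underline p\,(1-\overline p)$.
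\end{proof}

\section{$\G^1_{\kk}$ Game without Foresight}

From now on $k_i$ is revealed at the start of round $i$. A strategy is \emph{online} if it does not use factors that have not yet been revealed.

\subsection{Regular and Special Rounds}

Suppose that all factors lie in $\{1,k\}$. Let $s^*$ be the least $s\in\{0,\dots,T\}$ with $\A(T,N,s)>A/D$, and put $s^*=T+1$ if there is none.

\begin{theorem}\label{thm:two}
Daria has an online strategy that wins on every sequence with at least $s^*$ special rounds. Alice has an online strategy that wins on every other sequence. In particular, if the rounds are special independently with probability $\lambda$, then Daria's winning probability under optimal play is exactly
\[
\sum_{s=s^*}^T\binom Ts\lambda^s(1-\lambda)^{T-s}.
\]
\end{theorem}

\begin{proof}
Assume $s^*\le T$. Daria prepares $s^*$ tokens marked $k$ and $T-s^*$ tokens marked $1$. In each round she discards a token equal to the true factor if she has one, and a token of the other kind if not. She then bids as in Theorem~\ref{thm:main}, treating the discarded token as the current factor and the remaining tokens as the later factors. By Observation~\ref{obs:order}, this strategy is online and wins the game defined by the tokens.

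As long as a $k$-token remains, $1$-tokens have been discarded only in regular rounds. So a $k$-token can be discarded in a regular round only if there are more than $T-s^*$ regular rounds. On a sequence with at least $s^*$ special rounds, the token therefore never exceeds the true factor. Whenever Alice wins a round, she pays at least what the token game requires, and so Daria wins the true game too.

Now assume $s^*\ge1$. Alice does the same with $s^*-1$ tokens marked $k$ and $T-s^*+1$ tokens marked $1$. She wins the token game because $\A(T,N,s^*-1)\le A/D$. If there are fewer than $s^*$ special rounds, the same argument shows that her token is never below the true factor. So each bid that matches in the token game also wins the true round, and she wins the true game.
\end{proof}

The first two assertions hold sequence by sequence, so the value is $\Pr[\text{at least $s^*$ rounds are special}]$ under any distribution of the round types. The restriction to two types cannot be dropped.

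\begin{proposition}\label{prop:three}
Let $T=3$, $N=2$, $D=1$ and $A=1.45$, and let the factors be independent and uniform on $\{1,2,4\}$. With foresight Alice wins with probability $4/27$. When both players are online, she can win with probability at least $5/27$.
\end{proposition}

\begin{proof}
The inequality $e_2/e_1\le1.45$ holds exactly for $(1,1,1)$ and the three permutations of $(1,1,2)$, which gives the first claim.

For the second, if $k_1=2$ then Alice plays as if the sequence were $(2,1,1)$, and wins with conditional probability at least $1/9$. Suppose that $k_1=1$ and that Daria bids $b$. Alice matches if $b\le0.65$ and concedes otherwise. Afterwards she matches whenever she can afford it.

If she matched in the first round, then $a\ge0.8$, and Daria needs more than $0.8(1/k_2+1/k_3)$ to win both remaining rounds. This amount is at least $1$ for five of the nine pairs $(k_2,k_3)$. If she conceded, then $d<0.35$, and she can match twice for each of the four pairs in $\{1,2\}^2$. In total she wins with probability at least $(1+4)/27$.
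\end{proof}

\subsection{Arbitrary Factors}

With foresight, the critical value of $\mu$ lies between $N-1$ and $N$. The next theorem finds it exactly when Daria knows nothing about the future factors.

\begin{theorem}\label{thm:online}
Fix $N$, $A$ and $D$.
\begin{enumerate}
\item Daria has an online strategy, independent of $T$, that wins on every sequence with $\mu>N-1+\sqrt N$.
\item Let $\sigma<N-1+\sqrt N$ and let $T$ be sufficiently large. For every deterministic online strategy of Daria, there is a sequence with $\mu>\sigma$ on which Alice defeats it.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x=A/D$. For $n\ge1$ and $z>-1$, define
\[
\rho(n,z)=\frac{z(z+n)}{n(z+1)}=\frac1n\left(z+n-1-\frac{n-1}{z+1}\right).
\]
This has the sign of $z$, it is increasing in $z$, and $\rho(N,\sqrt N)=1$.

\emph{Part 1.} Let $z$ be $\sqrt N$, plus the number of Daria's wins so far, minus the sum of the $p_i$ over the rounds played so far. We show that, as long as $n\ge1$, Daria can maintain
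\begin{equation}\label{eq:inv}
z\ge0,\qquad d>0,\qquad a\le\rho(n,z)\,xd.
\end{equation}
These conditions hold initially. They also suffice: if Daria has not won after $T$ rounds, then $0\le z\le\sqrt N+N-1-\mu$.

In round $i$ write $p=p_i$, and put
\[
z'=z-p,\qquad W=(z+1)(z'+1),\qquad U=(n-1)\Bigl(1-\frac{1-p}{W}\Bigr).
\]
Since $W\ge1-p$, we have $0\le U\le n-1$. Daria bids
\[
b=\frac{d(1-p)}{n}\Bigl(1+\frac{n-1}{W}\Bigr)=d\Bigl(1-\frac{U+p}{n}\Bigr)\in(0,d).
\]

If Alice wins the round, then $z$ becomes $z'$, and she pays at least
\[
k_ib=xd\,\frac pn\Bigl(1+\frac{n-1}W\Bigr)=xd\,\bigl(\rho(n,z)-\rho(n,z')\bigr).
\]
Her new budget is at most $\rho(n,z')xd$. It is also nonnegative, so $z'\ge0$ and~\eqref{eq:inv} is preserved.

If Daria wins the round and $n\ge2$, then $(n,z)$ becomes $(n-1,z'+1)$, where $z'+1>0$. Using $z(z'+2)=W-(1-p)$, we get
\[
\frac{\rho(n,z)}{\rho(n-1,z'+1)}=\frac{n-1}{n}\cdot\frac{z(z'+2)}{W}\cdot\frac{z+n}{z'+n}
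=\frac Un\Bigl(1+\frac p{z'+n}\Bigr)\le\frac{U+p}{n}=\frac{d-b}d,
\]
because $U\le n-1<z'+n$. So~\eqref{eq:inv} is preserved in this case too.

\emph{Part 2.} We construct the sequence during play. Since Daria's strategy is deterministic and online, the result is a fixed sequence on which it loses.

Choose a rational $z_0$ with $\max(0,\sigma-N+1)<z_0<\sqrt N$. Let $j\ge2$ be a large integer such that $h_0=j(N+z_0)$ is an integer. The first phase consists of rounds with factor $k=x/(j-1)$, so that $p_i=1/j$. We repeat Alice's argument from Theorem~\ref{thm:main}, with $e_n$ replaced by the ballot numbers
\[
g_n(h)=\binom hn-j\binom{h-1}{n-1}=\Bigl(1-\frac{jn}h\Bigr)\binom hn.
\]
They satisfy $g_0=1$, $g_{-1}=0$, and $g_n(h)=g_n(h-1)+g_{n-1}(h-1)$ for $h\ge2$. As $j\to\infty$,
\[
\frac{k\,g_N(h_0)}{g_{N-1}(h_0)}=\frac x{j-1}\cdot\frac{z_0}{z_0+1}\cdot\frac{h_0-N+1}N\ \longrightarrow\ x\,\rho(N,z_0)<x.
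\]
Fix $j$ so large that the left-hand side is below $x$, and assume $T\ge h_0+N$. Let the counter $h$ start at $h_0$ and drop by one in each round. Alice can set aside a reserve $\eta>0$ so that, with $a$ denoting the rest of her budget,
\[
\Psi=dk\,g_n(h)-a\,g_{n-1}(h)
\]
is initially at most $0$. After a bid $b$, matching and conceding lead respectively to
\[
\Psi_A=dk\,g_n(h-1)-(a-kb)\,g_{n-1}(h-1),\qquad
\Psi_D=(d-b)k\,g_{n-1}(h-1)-a\,g_{n-2}(h-1),
\]
and $\Psi=\Psi_A+\Psi_D$. While $h>jn$, we have $g_n(h-1)\ge0$ and $g_{n-1}(h-1)>0$. So if $\Psi_A\le0$, Alice can afford to match, and she does. Otherwise $\Psi_D<0$, which forces $n\ge2$, and she concedes. In this way she maintains $\Psi\le0$ and $n\ge1$.

The integer $h-jn$ starts positive and drops by at most one per round. Since $n\ge1$, it reaches $0$ within $h_0$ rounds, and the first phase ends at that moment. This phase contributes $(h_0-jn)/j=N+z_0-n$ to $\mu$.

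Next come $n-1$ rounds that Alice concedes. Their contribution to $\mu$ tends to $n-1$ as their factors grow. Since $N-1+z_0>\sigma$, we can take these factors so large that the total exceeds $\sigma$. All remaining rounds have factor $\eta/(TD)$, and Alice matches in them from her reserve. Daria wins at most $(N-n)+(n-1)<N$ rounds.
\end{proof}

\subsection{A Probabilistic Variant of $\G^1_{\kk}$}

Now let the factors be i.i.d., with an arbitrary distribution on $(0,\infty)$ that is known to both players. Put $w=\E[p_1(1-p_1)]$ and $Q=Tw$, so that $Q\le\min(T/4,\E\mu)$.

\begin{theorem}\label{thm:iid}
Daria has an online strategy such that, against every online strategy of Alice and for every $R$,
\[
\Pr[L\le\mu-R]\le4(1+Q)e^{-R}.
\]
Alice has an online strategy that guarantees the same bound for $\Pr[L\ge\mu+R]$.
\end{theorem}

\begin{proof}
Let $x=A/D$ and $q_i=1+(T-i)w$. After round $i$, let $L_i$ be the number of Daria's wins and let $y_i=a/(xd)-1\ge-1$. Define
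\[
G_i=p_1+\dots+p_i-L_i+q_iy_i,
\]
so that $G_0=0$. In round $i$ write $p=p_i$, $q=q_i$, $y=y_{i-1}$ and $\ell=1+(1-p)y\ge p$. Daria bids
\[
b=\frac{d(1-p)}{q\ell+1-p}\in(0,d).
\]
Consider the increasing function
\[
\psi(u)=p-\frac p{1+(1-p)u}=\frac{p(1-p)u}{1+(1-p)u}\qquad(u\ge-1).
\]

If Alice wins the round, then $y_i\le y-k_ib/(xd)=y-p/(q\ell+1-p)$. Hence
\[
G_i-G_{i-1}\le p-\frac{qp}{q\ell+1-p}-wy=\psi(y+1/q)-wy.
\]
If Daria wins it, then $q(y_i-y)=(y+1)(1-p)/\ell=1-p/\ell$. Hence
\[
G_i-G_{i-1}=\psi(y)-wy\le\psi(y+1/q)-wy.
\]

Since $\psi(u)<1$, we have $e^{\psi(u)}\le1+\psi(u)+\psi(u)^2$. Since $p\le1+(1-p)u$, we have $\psi(u)^2\le(1-p)u\,\psi(u)$. Together these give
\[
e^{\psi(u)}\le1+\psi(u)\bigl(1+(1-p)u\bigr)=1+p(1-p)u.
\]
The value $y$ is determined before $k_i$ is drawn. So, conditionally on the first $i-1$ rounds,
\[
\E\,e^{G_i-G_{i-1}}\le\bigl(1+w(y+1/q)\bigr)e^{-wy}\le e^{w/q_i}.
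\]
Now $\sum_iw/q_i\le w+\ln(1+Q)$ and $w\le1/4$, while $G_T=\mu-L+y_T\ge\mu-L-1$. Therefore
\[
\E\,e^{\mu-L}\le e^{5/4}(1+Q)\le4(1+Q),
\]
and Markov's inequality proves the first claim.

For the second claim, Alice ignores Daria's bid and follows the strategy above with the budgets exchanged and with factors $1/k_i$. When she wins a round she pays her bid $b'$, and when she loses it Daria pays more than $b'/k_i$. The argument used nothing else about the rules. The exchange replaces $p_i$ by $1-p_i$ and $L$ by $T-L$, and leaves $Q$ unchanged. So $\E\,e^{L-\mu}\le4(1+Q)$.
\end{proof}

Thus Daria can win with probability at least $\Pr[\mu\ge N+R]-4(1+Q)e^{-R}$, and Alice can hold her to at most $\Pr[\mu>N-R]+4(1+Q)e^{-R}$. With foresight, her winning probability lies between $\Pr[\mu\ge N]$ and $\Pr[\mu>N-1]$ by Theorem~\ref{thm:bounds}. Fix $A/D$ and a nondegenerate distribution, and take $R=2\ln T$. The Berry--Esseen theorem then shows that foresight changes the winning probability by $O(\log T/\sqrt T)$, uniformly in $N$.

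\section{$\G^m$ Game}

We recall the budget-balanced mechanism of~\cite{BFMS}, with $m\ge2$ builders per round. Daria offers an amount $B$, to be split equally among the builders who include her move. Alice then offers $c$ to each builder who excludes it. Daria wins the round if at least one builder includes the move. The builders play the symmetric equilibrium, which is as follows.
\begin{itemize}
\item If $c\ge B$, all of them exclude.
\item If $c<B$ and $c\le B/m$, all of them include.
\item Otherwise each excludes independently with probability $r\in(0,1)$, where $B(1-r^m)=m(1-r)c$. Equivalently,
\[
\frac cB=g:=\frac{1+r+\dots+r^{m-1}}m.
\]
\end{itemize}
Let $M=T-N+1$ be the number of rounds that Alice needs, and let $\Delta=M-AN/(mD)$. Alice wins with certainty if $\Delta\le0$~\cite[Theorem 4]{BFMS}. The strategies below are adapted from that paper. The improvement comes from also counting the bribes that Alice pays in rounds she loses.

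\begin{theorem}\label{thm:m}
If $\Delta>0$, then by always offering $B=D/N$, Daria wins with probability at least $1-e^{-\Delta}$. If $0\le\Delta\le M/8$, then Alice has a strategy that wins with probability at least $e^{-8\Delta}$.
\end{theorem}

\begin{proof}
Daria can afford $B=D/N$ until she has won. In a given round let $J$ be the number of builders who exclude, and put
\[
\xi=\mathbf 1[J=m]-\frac{Jc}{mB}.
\]
If Alice wins the game, then the sum of the $\xi$'s up to her $M$-th win is at least $M-A/(mB)=\Delta$. We show that $\E e^\xi\le1$ for every $c$. The exponential of the running sum, stopped when the game is decided, is then a supermartingale, and Markov's inequality gives the first claim.

In the two pure cases $\xi\le0$. In the mixed case, let $\varphi(u)=\int_0^1e^{u\tau}\,d\tau$. This function is increasing and satisfies $e^u-1=u\varphi(u)$. If $J=m$ then $\xi=1-g$, and if $J<m$ then $\xi=-gJ/m\ge-g$. Since $\E\bigl[(J/m)\mathbf 1[J<m]\bigr]=r-r^m$, we get
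\[
\E e^\xi-1\le r^m(1-g)\,\varphi(1-g)-g(r-r^m)\,\varphi(-g).
\]
Chebyshev's integral inequality, applied to the increasing function $e^\tau$ and the decreasing function $e^{-g\tau}$, gives $\varphi(1-g)\le(e-1)\varphi(-g)\le2\varphi(-g)$. It remains to check that $2r^m(1-g)\le g(r-r^m)$, that is, $2r^m\le g(r+r^m)$. This follows from the AM--GM inequalities $g\ge r^{(m-1)/2}$ and $r+r^m\ge2r^{(m+1)/2}$.

For the second claim, call a round \emph{cheap} if $B\le D/N$. Alice offers
\[
c=\frac{A}{mM}=\Bigl(1-\frac\Delta M\Bigr)\frac DN
\]
in the first $M$ cheap rounds, which she can afford, and $0$ in all other rounds. Daria pays more than $D/N$ in each round that is not cheap, so there are at most $N-1$ such rounds and at least $M$ cheap ones.

In each of the first $M$ cheap rounds, either $c\ge B$ and Alice wins it, or the equilibrium is mixed with $g\ge1-\Delta/M$. Averaging the inequalities $r^j\le1-\frac jm(1-r^m)$ over $0\le j<m$ gives
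\[
g\le1-\frac{m-1}{2m}(1-r^m)\le1-\frac{1-r^m}4.
\]
So, whatever happened before, Alice wins the round with probability at least $1-4\Delta/M\ge e^{-8\Delta/M}$. She wins all $M$ of these rounds with probability at least $e^{-8\Delta}$.
\end{proof}

\section{Evaluation}\label{sec:eval}

We use the parameters that~\cite{BFMS} derives for the BoLD protocol: $T=50000$, $N=60$, $k=60$ and $A=\$10$B. Substituting in~\eqref{eq:quad} gives the intervals in the last column below. The second row is the example for which~\cite{BFMS} observes that neither of its bounds is close.
\begin{center}
\begin{tabular}{ccc}
$(T,N,s,k)$ & bounds of \cite[Theorem 3]{BFMS} & Theorem~\ref{thm:bounds}\\\hline
$(50000,60,1000,60)$ & $[1757.6,\ 1815.7]$ & $[1783.6,\ 1784.7]$\\
$(214,57,57,25)$ & $[3.19,\ 26.8]$ & $[9.25,\ 9.50]$
\end{tabular}
\end{center}
The approximate values $1786$ and $9.1$ reported in~\cite{BFMS} lie slightly outside our intervals. The discrepancy is only numerical. Their recurrence is the identity
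\[
\frac{E_n+kE_{n-1}}{E_{n-1}+kE_{n-2}}=\frac{E_{n-1}}{E_{n-2}}\cdot\frac{k+E_n/E_{n-1}}{k+E_{n-1}/E_{n-2}},
\]
and Corollary~\ref{cor:closed} also reproduces their boundary conditions.

Suppose next that each round is special with probability $0.02$. A budget of \$5.6M, which is about the threshold for $s=1000$, gives $s^*>1000$. By Theorem~\ref{thm:two}, Daria then wins with probability at most $1/2$. On the other hand, \eqref{eq:quad} gives $\A(50000,60,790)>1580$. By the Chernoff bound, fewer than $790$ rounds are special with probability below $e^{-22}$. So $D=\$6.33$M suffices to win with probability greater than $1-10^{-9}$, without any foresight.

With $m=20$ builders and no special rounds, Daria loses with certainty if $D=\$600{,}700$. If $D=\$601{,}000$, then $\Delta>21$, and by Theorem~\ref{thm:m} she wins with probability greater than $1-10^{-9}$.

\section{Conclusion}\label{sec:conclusion}

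The censorship game with one proposer has an exact solution for arbitrary known factors. With two types of rounds, the same solution holds when the types are not known in advance. For arbitrary unknown factors, the defender's optimal requirement on $\mu$ is $N-1+\sqrt N$.

We have not determined the exact value for i.i.d.\ factors with three or more types. Proposition~\ref{prop:three} shows that it can differ from the value with foresight, but we do not know whether the logarithm in Theorem~\ref{thm:iid} is necessary. For multiple proposers, the best constant in the exponent of Theorem~\ref{thm:m} remains open, and we have not treated the conditional payment mechanism of~\cite{BFMS,FPR}.

\begin{thebibliography}{99}

\bibitem{AKMNS} G.~Avni, M.~Kure\v{c}ka, K.~Mallik, P.~Novotn\'y and S.~Sadhukhan. Bidding games on Markov decision processes with quantitative reachability objectives. arXiv:2412.19609.

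\bibitem{AMSTZ} G.~Avni, T.~Meggendorfer, S.~Sadhukhan, J.~Tkadlec and D.~\v{Z}ikeli\'c. Reachability poorman discrete-bidding games. arXiv:2307.15218, 2023.

\bibitem{BFMS} B.~Berger, E.~W. Felten, A.~Mamageishvili and B.~Sudakov. Economic censorship games in fraud proofs. arXiv:2502.20334, 2025.

\bibitem{Darroch} J.~N. Darroch. On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.} 35:1317--1321, 1964.

\bibitem{FPR} E.~Fox, M.~Pai and M.~Resnick. Censorship resistance in on-chain auctions. arXiv:2301.13321, 2023.

\bibitem{LLPSU} A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, W.~R. Stromquist and D.~H. Ullman. Combinatorial games under auction play. \emph{Games Econom. Behav.} 27:229--264, 1999.

\bibitem{Samuels} S.~M. Samuels. On the number of successes in independent trials. \emph{Ann. Math. Statist.} 36:1272--1278, 1965.

\bibitem{SKWE} A.~Saraf, I.~Kaklamanis, S.~Wadhwa and F.~Elsheimy. Price of censorship: censorship resistance and throughput under rational concurrent proposers. arXiv:2607.16995, 2026.

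\bibitem{SMT} A.-P. Stouka, J.~Ma and T.~Thiery. Multiple proposer transaction fee mechanism design: robust incentives against censorship and bribery. arXiv:2505.13751, 2025.

\bibitem{VL} D.~Q. Vu and P.~Loiseau. Colonel Blotto games with favoritism: competitions with pre-allocations and asymmetric effectiveness. arXiv:2106.00617, 2021.

\end{thebibliography}

\end{document}
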